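\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks,unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Bounded clustering of stable equilibria]{Bounded clustering of stable equilibria for analytic correlation potentials}
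\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ particles on a sphere interact through $f(x\cdot y)$, where $f$ is real analytic on $[-1,\infty)$ and has a nonreal point at which none of its continuations is holomorphic. We prove that every stable equilibrium occupies at most $C$ distinct points, with $C$ independent of $N$ and of the masses. The bound covers all local minimizers, the limit of the gradient flow from almost every starting configuration, and all stable probability measures. It holds in every dimension for the smoothed $p$-frame potentials $(a+t^2)^{p/2}$, for every positive $p$ that is not an even integer. Two theorems lie behind this. On a compact analytic manifold, an analytic kernel has stable measures with arbitrarily large supports only if it is conditionally positive semidefinite on a complex curve. On the sphere, singularities of $f$ exclude all such curves, algebraic or not. The second theorem also gives finite minimizing supports for $|t|^p$ with $p$ irrational. For this unsmoothed potential, rational exponents with denominator below the ambient dimension are not settled here.
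\end{abstract}
\maketitle

\section{Introduction: stable configurations and their cluster counts}\label{sec:intro}

Fix $d\ge2$ and a compact real-analytic submanifold $M\subset S^{d-1}$ without boundary. The main case is the whole sphere. A smooth symmetric kernel $K$ on $M\times M$, such as $K(x,y)=f(x\cdot y)$, assigns to a probability measure $\mu$ the potential and the energy
\[
U_\mu(x)=\int K(x,y)\,d\mu(y),\qquad I_K(\mu)=\int U_\mu\,d\mu .
\]

\begin{definition}[Stable measures]\label{def:stable}
The measure $\mu$ is \emph{stable} if $\nabla U_\mu=0$ on $\supp\mu$ and, for every continuous vector field $v$ on $M$,
\begin{equation}\label{eq:stable}
\int \Hess U_\mu(v,v)\,d\mu+\iint \partial_{v(x)}\partial_{v(y)}K(x,y)\,d\mu(x)\,d\mu(y)\ge0 .
\end{equation}
\end{definition}

The left side is half the second derivative of the energy when each point $x$ moves with velocity $v(x)$. Global minimizers are therefore stable, and so are local minimizers for the $\infty$-Wasserstein distance. For fixed masses $w_i>0$ of sum one, the measure $\sum_iw_i\delta_{x_i}$ is stable whenever $(x_1,\dots,x_N)$ is a critical point of
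\begin{equation}\label{eq:particles}
E_N(x_1,\dots,x_N)=\sum_{i,j=1}^Nw_iw_jK(x_i,x_j)
\end{equation}
with positive semidefinite Hessian. Particles may coincide, and we call each occupied point a \emph{cluster}.

\subsection{Main consequence: a cluster count independent of \texorpdfstring{$N$}{N}}

Our hypothesis on the potential uses the removable orders of Park \cite[Definition~4.1]{Park}. We do not require the set of singularities to be finite.

\begin{definition}[Obstructed potentials]\label{def:obstructed}
Let $F$ be real analytic on a neighborhood of $[1,\infty)$. A point $\zeta\in\C$ is \emph{$\ell$-removable} if, for some germ $F_1$ obtained from $F$ by analytic continuation along a path, a germ of $u\mapsto F_1(\zeta+u^\ell)$ extends holomorphically to a disk centered at $u=0$. We call $F$ \emph{obstructed in dimension $d$} if at least one of the following holds.
\begin{enumerate}
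\item[(a)] Two distinct points of $\C$ are not $1$-removable.
\item[(b)] Some $\zeta\in\C$ is not $\ell$-removable for any $1\le\ell\le d$. If $\zeta=0$, the range $1\le \ell\le d-1$ suffices.
\end{enumerate}
\end{definition}

By reflection, (a) holds as soon as there is one nonreal point at which no branch of $F$ is holomorphic. Neither condition changes when $F$ is multiplied by a nonzero real constant or a real entire function is added to it. For $a>0$, the functions
\begin{equation}\label{eq:examples}
\log(a+t^2),\quad \frac1{a+t^2},\quad \arctan t,\quad \tanh t,\quad \log\cosh t,\quad \log(1+e^t)
\end{equation}
are obstructed in every dimension.

\begin{corollary}[Bounded clustering]\label{cor:main}
Let $f$ be real analytic on $[-1,\infty)$ and obstructed in dimension $d$. There is a number $C=C(f,M)$ such that every stable measure on $M$ for the kernel $f(x\cdot y)$ has at most $C$ support points. In particular, for every $N$ and all masses, every local minimizer of \eqref{eq:particles} has at most $C$ clusters.
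\end{corollary}

\begin{proof}
Theorem~\ref{thm:curves} below verifies the hypothesis of Theorem~\ref{thm:stable}.
\end{proof}

\paragraph{What this says about particle simulations.}
Every trajectory of the gradient flow of $E_N$ converges to a critical point, since $E_N$ is analytic and $M^N$ is compact \cite{Loj}. The starting points whose limit has a negative Hessian eigenvalue form a null set; apply \cite{Lee} to the time-one map. So from almost every starting configuration, the particles condense onto at most $C$ points, however large $N$ is.

\begin{corollary}[Smoothed $p$-frame energies]\label{cor:smoothed}
Let $d\ge2$, $a>0$ and $p>0$. The stable measures on $S^{d-1}$ for the potential $(a+t^2)^{p/2}$ have supports of uniformly bounded cardinality if and only if $p$ is not an even integer.
\end{corollary}

\begin{proof}
If $p$ is not an even integer, no branch is holomorphic at $\pm i\sqrt a$, and Corollary~\ref{cor:main} applies. If $p$ is an even integer, the potential is a polynomial with nonnegative coefficients. Uniform surface measure is then a minimizer.
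\end{proof}

For $a=0$ and global minimizers, finite support for all $p$ other than even integers is the conjecture of Bilyk, Glazyrin, Matzke, Park and Vlasiuk \cite[Conjecture~1.1]{BGMPV}. After an arbitrarily small smoothing, their dichotomy holds with no exceptional exponents, and it holds for all stable states.

\subsection{Further consequence: minimizers under arbitrary constraints}

For global minimizers only the behavior of $f$ near $t=1$ matters.

\begin{corollary}[Finite minimizing supports]\label{cor:minimizers}
Let $f$ be continuous on $[-1,1]$ and agree near $1$ with a function that is obstructed in dimension $d$. There is $C=C(f,d)$ such that, for every nonempty compact $Y\subset S^{d-1}$, every energy minimizer among probability measures on $Y$ has at most $C$ support points. This applies to $f(t)=|t|^p$ whenever $p>0$ is irrational or has reduced denominator at least $d$.
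\end{corollary}

\begin{proof}
The kernel is conditionally positive semidefinite on a minimizing support \cite[Lemma~2.1]{Park}. Theorem~\ref{thm:curves} and Proposition~\ref{prop:positive-sets} bound the size of such sets. For $F(t)=t^p$, the point $0$ is $\ell$-removable exactly when $\ell p$ is an integer.
\end{proof}

\subsection{Two theorems and the role of positive curves}

A \emph{Hermitian kernel} is a function $\kappa(z,w)$ that is holomorphic in $z$ and satisfies $\kappa(w,z)=\overline{\kappa(z,w)}$. A set $Z$ is \emph{positive} if $\kappa$ is defined on $Z\times Z$ and
\[
\sum_{i,j}c_i\overline{c_j}\,\kappa(z_i,z_j)\ge0
\qquad\text{whenever } z_i\in Z,\ c_i\in\C,\ \sum_ic_i=0 .
\]
Suppose $K$ is real analytic near $(x_0,x_0)$. In an analytic chart centered at $x_0$, it extends to a Hermitian kernel $\kappa(z,w)=K(z,\bar w)$ for $z,w$ near $0\in\C^n$. A \emph{positive curve through $x_0$} is a nonconstant holomorphic map of a disk that sends the center to $0$ and has positive image. The curve need not contain any other real point.

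\begin{theorem}[Stability theorem]\label{thm:stable}
Let $K$ be a real-analytic symmetric kernel on a compact real-analytic manifold $M$ without boundary. Suppose that no positive curve passes through a point of $M$. Then there is $C=C(K)$ such that every stable measure has at most $C$ support points.
\end{theorem}

Replacing $K(x,y)$ by $K(x,y)+V(x)+V(y)$ does not change the positive sets, so analytic external fields are allowed.

The complexified sphere is $Q=\{z\in\C^d:\sum_jz_j^2=1\}$, and $F(x\cdot y)$ extends to
\begin{equation}\label{eq:kappa}
\kappa(z,w)=F(\ip zw),\qquad \ip zw=\sum_jz_j\overline{w_j}.
\end{equation}
Since $|z|^2\ge1$ on $Q$, this kernel is defined near the whole diagonal of $Q\times Q$ when $F$ is analytic along $[1,\infty)$.

\begin{theorem}[Singularity obstruction]\label{thm:curves}
If $F$ is obstructed in dimension $d$, then no nonconstant holomorphic germ $(\C,0)\to Q$ has positive image for the kernel \eqref{eq:kappa}.
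\end{theorem}

The difficulty in Theorem~\ref{thm:stable} is that stability does not allow mass to be transferred between clusters, so it does not make the kernel positive on the support. A sufficiently light particle can rest in any nondegenerate well of $U_\mu$. We must therefore bound the number of occupied wells for a family of potentials that is in general infinite dimensional, with masses and distances on arbitrarily many scales. The proof has three steps.
\begin{enumerate}
\item \emph{Test maps.} Stability produces a finite-to-one analytic map whose derivative is controlled by the Hessian of $U_\mu$.
\item \emph{A tame model.} Along a sequence of counterexamples, $U_\mu$ agrees to sufficient accuracy with a single function definable in an o-minimal field.
\item \emph{A Sard estimate.} The test map is then almost constant on many well-chosen clusters, which a finite-to-one map cannot be.
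\end{enumerate}

\subsection{Earlier work, borrowed tools, and scope}

For analytic potentials that are not positive definite up to a constant, minimizing supports have empty interior, and on the circle they are finite \cite{BGMPV}. Finiteness of individual steady states for analytic interactions on the line appears in \cite{FR}. See \cite{AGR} for related localization results in attention models. For mildly repulsive potentials in Euclidean space, whose second derivative vanishes at the origin, small supports are obtained in \cite{BCLR,CFP}. That mechanism does not reach kernels with a strict quadratic maximum on the diagonal, such as those of Corollary~\ref{cor:smoothed}. We know of no earlier bound on the number of clusters of all stable equilibria for such kernels in higher dimension.

The closest work is Park's \cite{Park}, which concerns global minimizers. It proves case (b) of Theorem~\ref{thm:curves} for Nash arcs and finitely many singularities. It deduces finite supports for logarithms, poles and irrational powers when the constraint set is a semialgebraic curve. On the full sphere it obtains finiteness of all minimizers for rational powers with large denominators, including the rational case of Corollary~\ref{cor:minimizers}, with explicit bounds. Irrational powers and entire additions on the full sphere are left open there. Theorem~\ref{thm:curves} removes the algebraicity of the curve, and its case (a) removes the condition on denominators.

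From \cite{Park} we take the idea of continuing a positive kernel until it meets a singularity, and the Wronskian bound on the order of contact. The continuation principle is Calabi's \cite{Calabi}. The maximum principle for closed sets is in the spirit of \cite{Slo}. The proof of Theorem~\ref{thm:stable} uses Douglas's factorization argument \cite{Douglas}, a weighted form of Leja's greedy points \cite{Leja}, Tchakaloff quadrature, and an estimate modeled on Yomdin's quantitative Sard theorem \cite{Yomdin}. Its two deep inputs, from \cite{DMM} and \cite{CL}, are stated in Section~\ref{sec:hahn}. Standard facts about analytic sets and o-minimal structures are in \cite{Chirka} and \cite{vdD}. Our constants are not effective. Sections~\ref{sec:test} and~\ref{sec:stable} do not depend on Section~\ref{sec:curves}.

\section{Two propagation facts for positive sets}\label{sec:prelim}

Let $B\subset\C^n$ be a bounded domain and $\kappa$ a bounded Hermitian kernel on $B\times B$. Write $A^2(B)$ for the Hilbert space of square-integrable holomorphic functions, and $k_z$ for its reproducing kernel at $z$. The integral operator $T$ with kernel $\kappa$ is bounded and self-adjoint on $A^2(B)$, and
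\begin{equation}\label{eq:T}
\kappa(z,w)=\ip{Tk_w}{k_z}.
\end{equation}
Thus $Z\subset B$ is positive exactly when $\ip{T\rho}{\rho}\ge0$ for all $\rho$ in the span of $\{k_z:z\in Z\}$ that are orthogonal to the constant function $1$.

\begin{lemma}[Positivity passes to the analytic hull]\label{lem:hull}
Let $Z\subset B$ be positive, and let $\widehat Z$ be the common zero set of all functions in $A^2(B)$ that vanish on $Z$. Then $\widehat Z$ is a positive closed analytic subset of $B$.
\end{lemma}

\begin{proof}
Let $S$ be the span of $\{k_z:z\in Z\}$. If $z\in\widehat Z$, then $k_z$ is orthogonal to $S^\perp$, so it lies in $\overline S$. The subspace $S\cap1^\perp$ is dense in $\overline S\cap1^\perp$, and $T$ is bounded.
\end{proof}

\begin{lemma}[Continuation along a chain]\label{lem:continuation}
Let $\kappa$ be a Hermitian kernel defined near the diagonal of a complex manifold. Let $W_0,\dots,W_k$ be positive coordinate balls, and let $O_j\subset W_{j-1}\cap W_j$ be nonempty connected open sets. There are functions $\kappa_j(z,w)$ on $W_j\times W_0$, holomorphic in $z$ and antiholomorphic in $w$, with $\kappa_0=\kappa$ and $\kappa_j=\kappa_{j-1}$ on $O_j\times W_0$.
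\end{lemma}

\begin{proof}
For $z_0\in W_j$, the kernel $\kappa(z,w)-\kappa(z,z_0)-\kappa(z_0,w)+\kappa(z_0,z_0)$ is positive semidefinite on $W_j$. By the Schur product theorem, so is $e^{\lambda\kappa}$ for each $\lambda>0$. Let $H_j$ be the reproducing kernel Hilbert space of $e^{\lambda\kappa}$ on $W_j$. Its elements are holomorphic, so restriction to $O_j$ is injective on $H_{j-1}$ and on $H_j$. Both restrictions are therefore unitary maps onto the space of $e^{\lambda\kappa}$ on $O_j$. Composing them gives unitary maps $R_j:H_0\to H_j$ that perform analytic continuation along the chain.

Put $g_{\lambda,j}(z,w)=(R_je^{\lambda\kappa(\cdot,w)})(z)$. This is holomorphic in $z$, antiholomorphic in $w$, and continues $e^{\lambda\kappa}$. By the identity theorem, $g_{1,j}$ is not identically zero and equals $(g_{1/m,j})^m$ for every positive integer $m$. It thus has no zeros. Take for $\kappa_j$ its logarithm, choosing the branches successively.
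\end{proof}

\section{A singularity obstruction on arbitrary complex curves}\label{sec:curves}

This section proves Theorem~\ref{thm:curves}. A transcendental curve has no algebraic compactification. We use instead that a positive germ of maximal dimension can always be extended, so that a maximum principle holds on it.

\subsection{A maximal leaf and its sections}

Suppose a positive curve exists in $Q$. Let $m\ge1$ be the largest dimension of a positive germ of a complex submanifold of $Q$. The set of all positive germs of dimension $m$, with representatives as charts, is a complex manifold. It is Hausdorff by the identity theorem. Let $\cL$ be one connected component, and let $\pi:\cL\to Q$ send a germ to its base point. Write $\Lambda$ for the closure of $\pi(\cL)$ in $\C^d$, and $E$ for the linear span of $\Lambda$.

\begin{lemma}[Maximum principle]\label{lem:max}
If $\psi$ is smooth and strictly plurisubharmonic near $z_*\in\Lambda$, then $\psi|_\Lambda$ does not have a local maximum at $z_*$.
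\end{lemma}

\begin{proof}
Suppose it does. Choose $r,c>0$ so that, on $B=B(z_*,3r)$, the kernel $\kappa$ is bounded, $\psi-c|z|^2$ is plurisubharmonic, and $\psi|_\Lambda\le\psi(z_*)$. Take a germ in $\cL$ with base point $z'\in B(z_*,r)$, and a connected positive representative $Z\subset B$.

The hull $\widehat Z$ lies in $Q$ and is positive by Lemma~\ref{lem:hull}, so its dimension is at most $m$. An irreducible component $Z'$ of $\widehat Z$ containing $Z$ has dimension $m$. The regular part of $Z'$ is connected and dense in $Z'$, and it shares an open piece with $Z$. Its germs therefore belong to $\cL$, and $Z'\subset\Lambda$.

Apply the maximum principle on the analytic set $Z'$ to $\psi-c|z-z'|^2$. It gives $z''\in Z'$ with $|z''-z'|=r$ and $\psi(z'')\ge\psi(z')+cr^2$. This is impossible when $z'$ is close enough to $z_*$.
\end{proof}

By adding $\varepsilon|z|^2$, we see that a function which is locally the restriction of a smooth plurisubharmonic function attains its maximum over a compact subset of $\Lambda$ on the relative boundary.

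Fix a positive coordinate ball $W_0\subset\cL$. There are a disk $D$ centered at $0$ and a holomorphic map $c:D\to W_0$ such that
\begin{equation}\label{eq:generic}
\text{a polynomial of degree at most $2$ vanishing on $\pi c(D)$ vanishes on $\Lambda$.}
\end{equation}
Indeed, finitely many points of $W_0$ have this property, and so do all nearby tuples. Approximate a path through them by a polynomial curve $[0,1]\to W_0$. By the identity theorem, its restriction to any small disk centered at a point of $[0,1]$ works. We may later shrink $D$ or move its center along the real axis. Put
\[
A_z(s)=\ip{z}{\pi c(\bar s)}\qquad(z\in\C^d,\ s\in D).
\]
This is linear in $z$ and holomorphic in $s$. By \eqref{eq:generic}, the map $z\mapsto A_z$ is injective on $E$. Let $\Lambda^+$ be the closure of $\{(z/|z|,1/|z|):z\in\Lambda\}$, a compact subset of $E\times[0,1]$.

\begin{lemma}[Zeros of the sections]\label{lem:sections}
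Let $\zeta\notin[1,\infty)$.
\begin{enumerate}
\item For $(\xi,\lambda)\in\Lambda^+$, the function $A_\xi-\lambda\zeta$ is not identically zero.
\item If $z\in\pi(\cL)$ and $A_z-\zeta$ has a zero of order $\ell\ge1$ in $D$, then $\zeta$ is $\ell$-removable.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda=0$, assertion (1) follows from injectivity, since $|\xi|=1$. For $\lambda>0$, the point $z=\xi/\lambda$ lies in $\Lambda$. If $A_z\equiv\zeta$, then $\ip zw=\zeta$ for all $w\in\Lambda$ by \eqref{eq:generic}. Taking $w=z$ gives $\zeta=|z|^2\ge1$, which is excluded.

For (2), put $A(\omega,s)=A_{\pi\omega}(s)$, a nonconstant holomorphic function on $\cL\times D$. Join $W_0$ to a point $\omega_0$ above $z$ by a chain of positive coordinate balls $W_0,\dots,W_k$. Lemma~\ref{lem:continuation} gives holomorphic functions $g_j(\omega,s)=\kappa_j(\omega,c(\bar s))$ on $W_j\times D$ that continue $g_0=F\circ A$. Each satisfies $dg_j\wedge dA=0$. Near a point where $dA\ne0$, we therefore have $g_j=F_1\circ A$ for a unique germ $F_1$. Such points form a connected dense subset of each $W_j\times D$, so all these germs are continuations of $F$.

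Near the given zero, choose a coordinate $u$ on $D$ with $A_z=\zeta+u^\ell$. Then $dA\ne0$ for small $u\ne0$, and $g_k(\omega_0,\cdot)$ is the required holomorphic extension of $F_1(\zeta+u^\ell)$.
\end{proof}

Points of $[1,\infty)$ are $1$-removable, so the lemma applies to the points in Definition~\ref{def:obstructed}.

\subsection{One singularity of high order}

\begin{proof}[Proof of Theorem~\ref{thm:curves} in case \textup{(b)}]
The functions $A_z-\zeta$ span a space of dimension at most $d+1$, and at most $d$ if $\zeta=0$. Choose $D$ so that the Wronskian of a basis has no zero in it. Every zero of a nonzero member of the space then has order at most $d$, respectively $d-1$. By Lemma~\ref{lem:sections}, $A_z-\zeta$ has no zeros for $z\in\pi(\cL)$.

Hurwitz's theorem and Lemma~\ref{lem:sections}(1) show that $A_\xi-\lambda\zeta$ has no zeros for any $(\xi,\lambda)\in\Lambda^+$. By compactness, $|A_z(0)-\zeta|\ge c_0|z|$ on $\Lambda$ for some $c_0>0$. The function
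\[
\log(1+|z|^2)-4\log|A_z(0)-\zeta|
\]
is strictly plurisubharmonic near $\Lambda$ and tends to $-\infty$ as $z\to\infty$ in $\Lambda$. It attains a maximum on $\Lambda$, contrary to Lemma~\ref{lem:max}.
\end{proof}

\subsection{Two singularities of any order}

\begin{proof}[Proof of Theorem~\ref{thm:curves} in case \textup{(a)}]
Write the two points as $\zeta_1=\beta+\alpha$ and $\zeta_2=\beta-\alpha$, with $\alpha\ne0$. For $z\in\pi(\cL)$, all zeros of $A_z-\zeta_1$ and $A_z-\zeta_2$ are multiple, by Lemma~\ref{lem:sections}. Hence
\begin{equation}\label{eq:G}
G_z=\frac{(A_z')^2}{(A_z-\zeta_1)(A_z-\zeta_2)}
=\frac{(A_\xi')^2}{(A_\xi-\lambda\zeta_1)(A_\xi-\lambda\zeta_2)},
\qquad z=\xi/\lambda,
\end{equation}
is holomorphic in $D$.

Fix a concentric disk $D'\Subset D$. Given a point of $\Lambda^+$, Lemma~\ref{lem:sections}(1) provides a circle in $D$ around $\overline{D'}$ on which the last denominator has no zero. The Cauchy integral of the last quotient over this circle depends holomorphically on $(\xi,\lambda)$ nearby. Its product with the denominator equals the numerator on a dense subset of $\Lambda^+$ near the given point, and hence at all nearby points of $\Lambda^+$. So the quotient defines a map $\Lambda^+\to A^2(D')$ that is locally the restriction of a holomorphic map. In particular, $\psi(z)=\|G_z\|^2$ is bounded on $\Lambda$.

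When $\lambda=0$, holomorphy of $(A_\xi'/A_\xi)^2$ forces $A_\xi(0)\ne0$. Thus $|A_z(0)|\to\infty$ as $z\to\infty$ in $\Lambda$. Fix $R\ge1$ so that the compact set $\Lambda\cap\{|A_z(0)|\le R\}$ is nonempty. Apply the maximum principle to $\psi-\varepsilon\log|A_z(0)|$ on $\Lambda\cap\{R\le|A_z(0)|\le R'\}$. Letting $R'\to\infty$ and then $\varepsilon\to0$ shows that $\psi$ attains its supremum over $\Lambda$, say at $z_*$.

Put $G_*=G_{z_*}$. If $G_*=0$, then all $A_z$ with $z\in\Lambda$ are constant. This makes $E$ a line, which meets $Q$ in a finite set. So $G_*\ne0$. The function $\chi(z)=\operatorname{Re}\ip{G_z}{G_*}$ is locally the restriction of a pluriharmonic function, and it attains its maximum over $\Lambda$ exactly on
\[
\Lambda_*=\{z\in\Lambda:G_z=G_*\}.
\]
If $z_*$ were isolated in $\Lambda_*$, then $|z|^2+k\chi$ would have a local maximum on $\Lambda$ near $z_*$ for large $k$. By Lemma~\ref{lem:max}, $\Lambda_*$ is therefore infinite.

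On a small disk where $G_*\ne0$, take a primitive $\phi$ of $\sqrt{G_*}$ as coordinate. For $z\in\Lambda_*$, the nonconstant function $b=(A_z-\beta)/\alpha$ satisfies $(db/d\phi)^2=b^2-1$. Hence
\[
A_z=\beta+\frac\alpha2\bigl(ue^\phi+u^{-1}e^{-\phi}\bigr)\qquad\text{for some }u\ne0 .
\]
Distinct points give distinct values of $u$. Linear combinations of three of them give $z_0,z_+,z_-\in E$ with $A_{z_0}=\beta$ and $A_{z_\pm}=\frac\alpha2e^{\pm\phi}$. By injectivity, $\Lambda$ contains $z(u)=z_0+uz_++u^{-1}z_-$ for infinitely many $u$. By \eqref{eq:generic},
\[
\ip{z_0}{w}=\beta,\qquad \ip{z_+}{w}\ip{z_-}{w}=\alpha^2/4\qquad(w\in\Lambda).
\]
Substitute $w=z(u)$ and compare powers of $\bar u$. We find that $z_0,z_+,z_-$ are pairwise orthogonal, $\beta=|z_0|^2$, and $\alpha=\pm2|z_+||z_-|$. Finally, $z(u)\in Q$ for infinitely many $u$, hence for all $u\ne0$. Therefore
\[
1\le\min_{u\ne0}|z(u)|^2=\beta+|\alpha|\in\{\zeta_1,\zeta_2\}.
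\]
This is a contradiction, because neither point lies in $[1,\infty)$.
\end{proof}

\section{Finite test maps}\label{sec:test}

We now turn the absence of positive curves into a uniform estimate. Here $K$ need only be analytic near the diagonal. Fix a nonprincipal ultrafilter on the positive integers. From now on, limits in $N$ and the phrase ``almost all $N$'' refer to it.

Take an analytic chart centered at $x_0\in M$, with $n=\dim M$. Scale it so that $\kappa$ is bounded on $B\times B$, where $B\subset\C^n$ is a ball centered at $0$ containing the closed polydisk $\Delta=\{\max_\nu|z_\nu|\le2\}$. Put $I=(-1,1)^n$.

Let $\cH$ be the real Hilbert space of functions in $A^2(B)$ that are real at real points. Its complexification is $A^2(B)$, and it is preserved by the operator $T$ of \eqref{eq:T}. Write $T=T_+-T_-$ for the decomposition into positive and negative parts. A \emph{companion} of $e\in\cH$ is a function
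\[
\varphi=T_-^{1/2}e-T_+^{1/2}e'\qquad\text{with }e'\in\cH,\ \|e'\|\le\|e\| .
\]
Fix a dense sequence $(e_j)$ in $\cH$.

\begin{lemma}[Companions give a finite map]\label{lem:finite-map}
Suppose no positive curve passes through $x_0$. For all $j$ and $N$, let $\varphi_{j,N}$ be a companion of $e_j$. Then there are maps $\Phi_N:B\to\C^n$, a real neighborhood $V\subset I$ of $0$, and constants $q\in\mathbb N$ and $C$ with the following properties.
\begin{enumerate}
\item Each component of $\Phi_N$ is a finite real linear combination of the $\varphi_{j,N}$, with coefficients independent of $N$. The maps $\Phi_N$ converge locally uniformly on $B$ to a map $\Phi_\infty$.
\item For almost all $N$ and every $x\in V$, there is a set $\Sigma_N(x)\subset\Delta$ of at most $q^n$ points such that
\begin{equation}\label{eq:finite-map}
\dist\bigl(y,\Sigma_N(x)\bigr)^q\le C\,|\Phi_N(y)-\Phi_N(x)|\qquad(y\in V).
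\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The weak limit $\varphi_j$ of $\varphi_{j,N}$ is again a companion of $e_j$, and the convergence is locally uniform. We claim that
\[
Z=\{z\in B:\varphi_j(z)=\varphi_j(0)\text{ for all }j\}
\]
is positive. Let $\rho$ lie in the span of $\{k_z:z\in Z\}$ and be orthogonal to $1$. Then $\rho$ is orthogonal to every $\varphi_j$. Write $\rho=\rho_1+i\rho_2$ with $\rho_1,\rho_2\in\cH$. Both parts are orthogonal to every $\varphi_j$, so
\[
|\ip{e_j}{T_-^{1/2}\rho_\nu}|\le\|e_j\|\,\|T_+^{1/2}\rho_\nu\|\qquad(\nu=1,2).
\]
Density of $(e_j)$ gives $\ip{T\rho_\nu}{\rho_\nu}\ge0$. Adding the two inequalities proves the claim.

The ring of holomorphic germs at $0$ is Noetherian, so finitely many of the $\varphi_j-\varphi_j(0)$ generate the same ideal as all of them. A curve through $0$ in their zero set would lie in $Z$, by the identity theorem. Hence $0$ is an isolated zero. It remains isolated for $n$ generic real linear combinations, and these define $\Phi_\infty$ and $\Phi_N$.

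Put $y_0=\Phi_\infty(0)$. Choose a ball $B'$ centered at $0$, of radius less than $1$, and $\delta>0$ with $|\Phi_\infty-y_0|\ge4\delta$ on $\partial B'$. For almost all $N$, the map $\Phi_N|_{B'}$ is proper over $B(y_0,3\delta)$. It is thus a branched covering there, and its degree $q$ is independent of $N$ by Rouch\'e's theorem. For $1\le\nu\le n$, set
\[
P_{\nu,N}(X;w)=\prod_{z\in B',\ \Phi_N(z)=w}(X-z_\nu),
\]
counting multiplicities. The coefficients are holomorphic in $w$ and uniformly bounded. They are therefore uniformly Lipschitz on $B(y_0,2\delta)$.

Let $V$ be the set of real points of $B'$ where $|\Phi_\infty-y_0|<\delta$. For $x,y\in V$ we have $P_{\nu,N}(y_\nu;\Phi_N(y))=0$, and so
\[
|P_{\nu,N}(y_\nu;\Phi_N(x))|\le C|\Phi_N(y)-\Phi_N(x)|.
\]
Take for $\Sigma_N(x)$ the product of the root sets of the $n$ monic polynomials $P_{\nu,N}(\cdot\,;\Phi_N(x))$.
\end{proof}

Since $\Delta$ is bounded, we may increase $q$ at the cost of changing $C$.

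\begin{proposition}[Positive sets have bounded size]\label{prop:positive-sets}
Let $K$ be a symmetric kernel on a compact real-analytic manifold $M$, real analytic near the diagonal. Suppose no positive curve passes through a point of $M$. Then the subsets of $M$ on which $K$ is conditionally positive semidefinite have bounded cardinality.
\end{proposition}

\begin{proof}
Suppose $X_N$ is such a set, with $|X_N|\ge N$. In a chart as above, $\|T_-^{1/2}\rho\|\le\|T_+^{1/2}\rho\|$ for all $\rho$ in the real span of $\{k_x-k_y:x,y\in X_N\cap I\}$. The functional $T_+^{1/2}\rho\mapsto\ip{e_j}{T_-^{1/2}\rho}$ is thus well defined and has norm at most $\|e_j\|$. Representing it by a vector $e'$ gives a companion of $e_j$ that is constant on $X_N\cap I$. By \eqref{eq:finite-map}, $|X_N\cap V|\le q^n$ for almost all $N$. Finitely many such neighborhoods $V$ cover $M$, a contradiction.
\end{proof}

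For a stable measure, the next lemma gives control of the gradient of a companion in place of constancy on the support.

\begin{lemma}[Companions of a stable measure]\label{lem:response}
Let $K$ be smooth on $M\times M$, let $\mu$ be stable, and put $H=\nabla^2U_\mu$ in the chart. Every $e\in\cH$ has a companion $\varphi$ such that
\[
\nabla\varphi=|H|^{1/2}g\quad\text{$\mu$-almost everywhere on }I,\qquad \int_I|g|^2\,d\mu\le\|e\|^2 .
\]
Here $|H|=(H^2)^{1/2}$ is the matrix absolute value.
\end{lemma}

\begin{proof}
By density, \eqref{eq:stable} holds for all $v\in L^2(\mu|_I;\R^n)$, extended by zero. Define $\rho_v\in\cH$ by $\ip{h}{\rho_v}=\int\nabla h\cdot v\,d\mu$ for $h\in\cH$. By \eqref{eq:T}, the double integral in \eqref{eq:stable} equals $\ip{T\rho_v}{\rho_v}$. Hence
\[
\|T_-^{1/2}\rho_v\|^2\le\|T_+^{1/2}\rho_v\|^2+\bigl\||H|^{1/2}v\bigr\|_{L^2(\mu)}^2 .
\]
The functional $(T_+^{1/2}\rho_v,|H|^{1/2}v)\mapsto\ip{e}{T_-^{1/2}\rho_v}$ is therefore well defined and has norm at most $\|e\|$. Represent it by $(e',g)\in\cH\oplus L^2$ with $\|e'\|^2+\|g\|^2\le\|e\|^2$. The corresponding companion satisfies $\int\nabla\varphi\cdot v\,d\mu=\int|H|^{1/2}g\cdot v\,d\mu$ for every $v$.
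\end{proof}

\section{Bounded clustering of stable measures}\label{sec:stable}

This section proves Theorem~\ref{thm:stable}. Suppose that $\mu_N$ is stable and $|\supp\mu_N|\ge N$, where infinite supports are allowed. Constants $C$ and $C_k$ are independent of $N$.

By compactness of $M$, we can scale each chart so that $K(x,y)$ also extends to a bounded function on $B\times M$ that is holomorphic in $x$ and jointly analytic. Apply Lemmas~\ref{lem:response} and~\ref{lem:finite-map} at every point of $M$. Select finitely many of the neighborhoods $V$ that cover $M$, and use a common $q$.

We obtain sets $X_N\subset\supp\mu_N$ of full measure and functions $r_N:X_N\to[1,\infty)$ such that $\int r_N\,d\mu_N\le C$ and, in each selected chart,
\begin{equation}\label{eq:response}
|D\Phi_N(x)v|^2\le r_N(x)\,|v|\,|\nabla^2U_{\mu_N}(x)v|\qquad(x\in X_N\cap V,\ v\in\R^n).
\end{equation}
Indeed, each component of each test map has gradient $|H|^{1/2}g$, with $g$ bounded in $L^2(\mu_N)$. Let $r_N$ be $1$ plus the sum of these finitely many functions $|g|^2$, extended by zero, and use $v\cdot|H|v\le|v||Hv|$. We drop the index $N$ when no confusion can arise.

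\subsection{Greedy points and finite approximations}

Embed $M$ smoothly in a Euclidean space, with diameter at most $1/2$, and write $\|x-y\|$ for the distance there. On each cube $I$ it is comparable to the chart distance $|x-y|$. Choose $x_1,x_2,\ldots\in X$ recursively as follows. Put
\[
p_k(x)=\prod_{j=1}^k\|x-x_j\|^{2q},\qquad \theta_k=\sup_{x\in X}\frac{p_k(x)}{r(x)},
\]
and take $x_{k+1}$ with $p_k(x_{k+1})/r(x_{k+1})\ge\theta_k/2$. The numbers $\theta_k$ decrease. The set $X$ is dense in the support, so for each fixed $k$ and all large $N$ we have $\theta_k>0$ and $x_1,\dots,x_k$ are distinct.

\begin{lemma}[Separation and approximation]\label{lem:greedy}
The following hold.
\begin{enumerate}
\item For distinct $i,j\le k$, we have $\theta_k\,r(x_i)\le4\|x_i-x_j\|^{2q}$.
\item There is a probability measure $\nu_k$, with a number of atoms bounded independently of $N$, such that $\sup_\Delta|U_\mu-U_{\nu_k}|\le C_k\theta_k$ in every selected chart.
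\end{enumerate}
\end{lemma}

\begin{proof}
For $i<j\le k$,
\[
\theta_k\le\theta_{j-1}\le\frac{2p_{j-1}(x_j)}{r(x_j)}\le2\|x_i-x_j\|^{2q}\,\frac{p_{i-1}(x_j)}{r(x_j)} .
\]
The last quotient is at most $1/r(x_j)$. It is also at most $\theta_{i-1}\le2/r(x_i)$. This proves (1) for both orders of the indices.

For (2), let $h$ be smooth on a closed ball, and let $y_1,\dots,y_m$ be points of the ball, possibly repeated. There is a polynomial $P$ of degree less than $m$ with
\[
|h(y)-P(y)|\le C_m\|h\|_{C^m}\prod_{j=1}^m\|y-y_j\| .
\]
To see this, write $h(y)=h(y_1)+\sum_\nu(y-y_1)_\nu h_\nu(y)$, where $h_\nu$ is the average of $\partial_\nu h$ on the segment from $y_1$ to $y$, and use induction on $m$.

Extend $y\mapsto K(x,y)$ smoothly to a ball containing $M$, with derivatives bounded uniformly in $x\in\Delta$. Repeating each $x_j$ exactly $2q$ times, we see that this function differs from a polynomial of degree less than $2qk$ by at most $C_kp_k$. By Carath\'eodory's theorem, some probability measure $\nu_k$ on $M$ with boundedly many atoms has the same moments as $\mu$ up to degree $2qk$. Since $p_k$ is a polynomial of that degree,
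\[
|U_\mu(x)-U_{\nu_k}(x)|\le2C_k\int p_k\,d\mu\le2C_k\theta_k\int r\,d\mu .\qedhere
\]
\end{proof}

\subsection{One tame model for all the approximations}\label{sec:hahn}

The complexity of $U_{\nu_k}$ grows with $k$, so no fixed finite-dimensional family contains all these functions. We combine them into one generalized power series.

For a divisible ordered abelian group $\Gamma$, let $\KK=\R((\tau^\Gamma))$ be the real closed field of formal sums $\sum_\gamma c_\gamma\tau^\gamma$ with real coefficients and well-ordered support. The monomials $\tau^\gamma$ with $\gamma>0$ are positive infinitesimals. For $b\ge0$ in $\KK$, we write $a=O(b)$ if $|a|\le Cb$ for some real $C$, and $a=o(b)$ if this holds for every real $C>0$.

Let $\cA$ be the ring of formal sums $h=\sum_\gamma h_\gamma\tau^\gamma$ with well-ordered support, where each $h_\gamma$ is a real power series converging on the interior of $\Delta$. A point $x\in[-1,1]^n_\KK$ differs infinitesimally from a unique real point. Taylor expansion of the $h_\gamma$ at that point defines $h(x)\in\KK$. The resulting function is continuously differentiable, with derivatives computed termwise. If all exponents of $h$ are at least $\gamma_0$, then the values of $h$ and of its derivatives are $O(\tau^{\gamma_0})$.

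Let ${}^*\R$ be the ultrapower of $\R$ along our ultrafilter. We use two published theorems.
\begin{enumerate}
\item[(E)] \emph{Embedding} (van den Dries, Macintyre and Marker \cite[Theorem~3.3]{DMM}). For a suitable $\Gamma$, there is an embedding of ordered fields ${}^*\R\to\KK$ that fixes $\R$ and commutes with every restricted analytic function. These are the functions on cubes $[-1,1]^m$ given by real power series converging on a neighborhood of the cube. They are evaluated on $\KK$ by Taylor expansion.
\item[(O)] \emph{O-minimality} (Cluckers and Lipshitz \cite[Example~3.3(6) and Theorem~3.4.3]{CL}). The ordered field $\KK$, expanded by all the functions $[-1,1]^n_\KK\to\KK$ defined by elements of $\cA$, is o-minimal.
\end{enumerate}

We regard ${}^*\R$ as a subfield of $\KK$. A sequence indexed by $N$ now stands for its class in the ultrapower. Infinitely many of the points $x_1,x_2,\dots$ lie in the ultrapower of one selected neighborhood $V$. We fix that chart, and write $U$ and $\Phi$ for the classes of $U_{\mu_N}$ and $\Phi_N$. They are functions on ${}^*I$, and we do not claim that they are definable in $\KK$. The estimates \eqref{eq:finite-map} and \eqref{eq:response} and Lemma~\ref{lem:greedy} remain true for these classes.

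\begin{lemma}[The model potential]\label{lem:model}
There is $\widetilde U\in\cA$ such that, for every $k$ and every $x\in{}^*I$,
\begin{equation}\label{eq:model}
|\nabla\widetilde U(x)-\nabla U(x)|+\|\nabla^2\widetilde U(x)-\nabla^2U(x)\|=o(\theta_k).
\end{equation}
\end{lemma}

\begin{proof}
The class of $U_{\nu_k}$ is a finite sum $\sum_jw_jK(\cdot,y_j)$, with $w_j\in{}^*\R$ and with $y_j$ infinitesimally close to a point of $M$. Expand $K$ in its second variable at that point. By (E), the resulting element $U_k\in\cA$ agrees with $U_{\nu_k}$ on ${}^*I$, together with its derivatives. By Lemma~\ref{lem:greedy}(2) and Cauchy's estimates, $U-U_k$ and its first two derivatives are $O(\theta_k)$ on ${}^*I$.

Suppose first that some $k_0$ satisfies $\theta_{k_0}=O(\theta_k)$ for all $k$. As $N$ varies, the holomorphic functions $(U_\mu-U_{\nu_{k_0}})/\theta_{k_0}$ are uniformly bounded on $\Delta$. They converge locally uniformly on its interior to some $h$. Then $\widetilde U=U_{k_0}+\theta_{k_0}h$ has error $o(\theta_{k_0})$, which gives \eqref{eq:model}.

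Otherwise, for every $k$ there is $k'$ with $\theta_{k'}=o(\theta_k)$. Let $\gamma_k$ be the least exponent in $\theta_k$; this sequence is nondecreasing. For $l\ge k$, we have $U_l-U_k=O(\theta_k)$ at every real point of $I$. Considering the leading coefficient, we see that the series $U_l-U_k$ has no exponent below $\gamma_k$.

Let $\widetilde U$ be the series whose terms with exponent below $\gamma_k$ are those of $U_k$, for every $k$, and which has no other terms. Its support is a union of well-ordered initial segments, so $\widetilde U\in\cA$. The series $\widetilde U-U_{k'}$ has no exponent below $\gamma_{k'}$. Thus the left side of \eqref{eq:model} is $O(\theta_{k'})$ for every $k'$, as required.
\end{proof}

\subsection{Too many clusters in one cell}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $\Theta:\KK^n\to\KK^n$ be a polynomial map of degree at most $q$, put $\Psi=\Phi_\infty+\Theta$, and let $\varepsilon>0$ be in $\KK$. Let $\Omega$ be the set of pairs $(\sigma,x)\in\KK_{>0}\times(-1,1)^n_\KK$ such that
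\begin{equation}\label{eq:Omega}
|\nabla\widetilde U(x)|\le\varepsilon,\qquad
|D\Psi(x)v|\le\sigma\Bigl(|v|+\frac{|\nabla^2\widetilde U(x)v|}{\varepsilon}\Bigr)\quad(v\in\KK^n).
\end{equation}
These sets form a definable family, with $\varepsilon$ and the coefficients of $\Theta$ as parameters. By (O) and cell decomposition, there is an integer $n_0$ such that each of them is a union of at most $n_0$ cells, with $\sigma$ as first coordinate.

\emph{Choice of points.} Among the greedy points in our neighborhood there are a point $x_*$ and a finite set $Y$, with $|Y|>n_0q^n$, such that
\begin{equation}\label{eq:star}
|x-x_*|\le2|x-y|\qquad\text{for all distinct }x,y\in Y .
\end{equation}
Indeed, color each triple of indices $i<j<l$ by the position of a shortest side of the corresponding triangle. Ramsey's theorem gives a large finite homogeneous set. Take for $x_*$ its first point if the side $ij$ is always shortest, and its last point otherwise. Let $Y$ consist of the other points. For distinct $x,y\in Y$, one of $|x-x_*|$ and $|y-x_*|$ is then at most $|x-y|$, and \eqref{eq:star} follows.

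\emph{Choice of parameters.} Let $k$ exceed all indices occurring in $Y$. By Lemma~\ref{lem:model}, there is a positive $\varepsilon=o(\theta_k)$ that bounds the left side of \eqref{eq:model} on $Y$. Let $\Theta$ be the Taylor polynomial of degree $q$ of $\Phi-\Phi_\infty$ at $x_*$. Since $\Phi_N\to\Phi_\infty$ uniformly on $\Delta$, there is an infinitesimal $\eta\ge0$ with
\begin{equation}\label{eq:taylor}
|\Psi(x)-\Phi(x)|+\|D\Psi(x)-D\Phi(x)\|\le\eta|x-x_*|^q\qquad(x\in Y).
\end{equation}
Put $\sigma_x=\sqrt{\varepsilon r(x)}+\eta|x-x_*|^q$. Lemma~\ref{lem:greedy}(1) and \eqref{eq:star} give
\begin{equation}\label{eq:sigma}
\sigma_x=o(|x-y|^q)\qquad\text{for all distinct }x,y\in Y .
\end{equation}

For $x\in Y$ we have $\nabla U(x)=0$, so $|\nabla\widetilde U(x)|\le\varepsilon$. By \eqref{eq:response} and the arithmetic-geometric mean inequality,
\[
|D\Phi(x)v|\le\frac{\sqrt{\varepsilon r(x)}}2\Bigl(|v|+\frac{|\nabla^2U(x)v|}{\varepsilon}\Bigr)
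\le\sqrt{\varepsilon r(x)}\Bigl(|v|+\frac{|\nabla^2\widetilde U(x)v|}{\varepsilon}\Bigr).
\]
Together with \eqref{eq:taylor}, this shows that $(\sigma_x,x)\in\Omega$.

\emph{The contradiction.} There is a subset $Y'\subset Y$ with $|Y'|>q^n$ for which all the pairs $(\sigma_x,x)$ lie in one cell. Lemma~\ref{lem:sard} in the appendix, applied with $g=\nabla\widetilde U$, gives $|\Psi(x)-\Psi(y)|=O(\sigma_x+\sigma_y)$ on $Y'$. By \eqref{eq:taylor} and \eqref{eq:sigma},
\[
|\Phi(x)-\Phi(y)|=o(|x-y|^q)\qquad(x,y\in Y').
\]
Let $x'$ be a point of $Y'$ nearest to $x_*$. By \eqref{eq:finite-map}, every $x\in Y'$ lies within $o(|x-x'|)$ of the set $\Sigma(x')$, which has at most $q^n$ points. Two distinct points $x,y\in Y'$ share a nearest point of this set, so
\[
|x-y|=o\bigl(|x-x'|+|y-x'|\bigr).
\]
On the other hand, $|x-x'|\le2|x-x_*|\le4|x-y|$ by \eqref{eq:star}, and likewise for $y$. Thus $|x-y|=o(|x-y|)$, which is impossible.
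\end{proof}

\section{How far the hypotheses can be relaxed}\label{sec:limits}

\subsection{Failure of positive definiteness suffices only on the circle}

Let $W$ be even, $2\pi$-periodic and real analytic, and consider $K(u,u')=W(u-u')$ on the circle. A positive curve through a real point has open image, so it contains a real arc. Apply Lemma~\ref{lem:hull} in a thin annulus to $\kappa(z,w)=\sum_k\widehat W(k)(z\bar w)^k$. It shows that the whole circle is then positive, that is, $\widehat W(k)\ge0$ for all $k\ne0$. In that case arclength is a minimizer. By Theorem~\ref{thm:stable}, the stable measures therefore have supports of bounded size if and only if $\widehat W(k)<0$ for some $k\ne0$.

The corresponding statement fails on $S^2$. In terms of Legendre polynomials,
\[
f(t)=4t^3-3t=\tfrac85P_3(t)-\tfrac35P_1(t),
\]
so $f$ is not positive definite up to a constant. Let $\mu$ be any centrally symmetric probability measure on the equator. Then $U_\mu\equiv0$, because $f$ is odd. In \eqref{eq:stable}, tangential and normal velocities decouple. Their kernels are $9\cos3(u-u')$ and $3+6\cos2(u-u')$, and both are positive semidefinite. Hence every such $\mu$ is stable. Here the equator is a positive curve.

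\subsection{The singularities must persist on every branch}

Let $F$ be the inverse of the increasing function $P(u)=(u+u^3)/2$ on $\R$. It is real analytic and has branch points at $\pm i/(3\sqrt3)$, but at each of them another branch is holomorphic. The curve
\[
\gamma(u)=\bigl(\sqrt{7/8}\,e^{iu},\ \sqrt{1/8}\,e^{3iu}\bigr)\in S^3\subset\C^2=\R^4
\]
satisfies $\gamma(u)\cdot\gamma(u')=P(\cos(u-u'))$. The kernel on it is $\cos(u-u')$, so it is positive. Theorem~\ref{thm:curves} thus fails if one asks only for two singularities on the principal branch.

The examples in \cite[Section~7]{Park} show that a single real branch point of low order does not exclude positive curves. They also show that analyticity along $[1,\infty)$ is needed.

\subsection{What remains open for the unsmoothed potential}

We have not proved the full $p$-frame conjecture. Corollary~\ref{cor:minimizers} says nothing about rational $p$ with reduced denominator below $d$, which includes the odd integers. Positive curves exist for those exponents \cite[Section~7.1]{Park}. Corollary~\ref{cor:smoothed} covers them for every $a>0$, but we have no control of its constant as $a\to0$.

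Theorem~\ref{thm:stable} also needs analyticity away from the diagonal, which $|x\cdot y|^p$ lacks at orthogonal pairs. We do not know whether the local minimizers of the $N$-point $p$-frame potential have a bounded number of clusters, even for irrational $p$.

\appendix

\section{A Sard estimate in an o-minimal field}\label{app:sard}

The following lemma was used in the proof of Theorem~\ref{thm:stable}. Definability refers to the o-minimal structure in (O). The proof uses the mean value theorem, so it needs no theory of integration in $\KK$.

\begin{lemma}[Variation on a cell]\label{lem:sard}
Let $g,\Psi:(-1,1)^n_\KK\to\KK^n$ be definable $C^1$ maps, and let $\varepsilon>0$. Let $\Omega_0\subset\KK_{>0}\times(-1,1)^n_\KK$ be a cell such that, for all $(\sigma,x)\in\Omega_0$ and $v\in\KK^n$,
\[
|g(x)|\le\varepsilon,\qquad |D\Psi(x)v|\le\sigma\bigl(|v|+|Dg(x)v|/\varepsilon\bigr).
\]
Then $|\Psi(x)-\Psi(x')|=O(\sigma+\sigma')$ for any two points $(\sigma,x)$ and $(\sigma',x')$ of $\Omega_0$.
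\end{lemma}

\begin{proof}
Put $\sigma_0=\sigma+\sigma'$. The part of $\Omega_0$ with first coordinate below $\sigma_0$ is a cell containing both points, so it is definably path connected. Hence there is a continuous definable path $\gamma$ from $x$ to $x'$ along which the two inequalities hold with $\sigma_0$ in place of $\sigma$.

By the monotonicity theorem, the parameter interval splits into finitely many pieces with the following properties. On the interior of each piece, $\gamma$ is $C^1$ and all coordinates of $\gamma$ and of $g\circ\gamma$ are monotone. On one piece, put
\[
h=\sum_{\nu=1}^n\pm\gamma_\nu+\frac1\varepsilon\sum_{\nu=1}^n\pm g_\nu\circ\gamma,
\]
with signs that make every term nondecreasing. Then $|(\Psi\circ\gamma)'|\le\sigma_0h'$, and $h$ increases by at most $4n$. By the mean value theorem, each coordinate of $\Psi\circ\gamma$ changes by at most $4n\sigma_0$ on this piece. Summing over the finitely many pieces proves the lemma.
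\end{proof}

\end{document}
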